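# ATTAINING THE INFORMATION BOUND IN COX REGRESSION WITH MISSING OR MISMEASURED COVARIATES

Claude

*Autonomous unpublished manuscript*

Suppose that the covariates in a Cox model are seen only through a known Markov kernel, which may depend on the follow-up time and the failure indicator. Sampling probabilities may vanish, and there may be no complete observations at all. Under two conditions on what is recorded for failures, we characterize the information bound and prove that a single estimator attains it wherever the regression parameter is identified and the information is nonsingular. A null set of parameter values is excepted if the complete-data law is not identified. Censoring may depend on the unobserved covariates, and the joint density of censoring time and covariates need not be smooth. In particular, an efficient estimator exists for Cox regression with additive measurement error of known law. The proof rests on a general theorem that turns estimators built with knowledge of the truth into one estimator built without it. We also show that a surrogate can give positive information when no controls are sampled, while controls drawn only from the survivors add none.

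**1. Introduction.** Nan, Emond and Wellner (2004), referred to below as NEW, found the efficient score for the Cox model with covariates missing at random. They asked whether the resulting bound can be attained, and singled out the unknown conditional censoring hazard as the main obstacle. Like the theory of Robins, Rotnitzky and Zhao (1994) on which it builds, their calculation assumes *positivity*: each subject is completely observed with probability at least $\sigma>0$.

Many studies lie outside that theory. An exposure may be measured with error on everyone, or reported only above a detection limit. Blood may be unavailable from those who left the cohort. A design may sample no controls in some strata. In such studies inverse probability weighting is impossible, and the score operator need not have closed range. Three questions arise.

(1) What is the information bound without positivity?

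(2) Can it be attained when the law of the censoring time and covariates can be estimated only very slowly, or not at all?

(3) Which observations carry the information?

We answer the first two for a large class of known observation mechanisms, and examine the third for two-phase designs. The main result is Theorem 3.1.

A finite bound need not be attainable (Ritov and Bickel, 1990). The usual route to attainment is to estimate the efficient score, as in Bickel (1982), Schick (1986) and Klaassen (1987). In our problem that score is built from the null space of an operator depending on the regression parameter. Without closed range there is no general reason for this null space to vary continuously, so inserting an estimate of the parameter cannot be justified.

Section 2 develops another route. It shows that it is enough to exhibit, separately at each law, statistics that use the true parameter and have suitably small bias nearby. Section 3 derives the bound for the Cox model and constructs such statistics. Section 4 treats measurement error and designs with zero sampling probabilities. Our estimator is defined through minimax problems. The result is therefore an existence theorem, and we make no claim that the estimator is easy to compute.

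We close the introduction with the nearest earlier work. Nan (2004) constructed efficient case-cohort estimators for discrete covariates. Likelihood methods model or smooth the covariate distribution and take censoring to be free of the missing covariates; see Chen and Little (1999), Zeng and Lin (2014), Tao, Zeng and Lin (2017) and, for recent computational work, Kwok and Wong (2026). Weighted and targeted methods, such as those of Kulich and Lin (2004) and Qiu et al. (2026), use positivity.

The measurement error problem goes back to Prentice (1982). The estimators of Nakamura (1992), Huang and Wang (2000) and Tsiatis and Davidian (2001) leave the covariate law unspecified, but to our knowledge no estimator has been shown to be efficient in that setting. For parametric regression with a latent covariate, Tsiatis and Ma (2004) obtain efficiency when a working covariate law is correct, and Bonhomme (2012) constructs moment conditions from null spaces. Efficiency throughout a mixture model is known under special structure; see Bickel and Ritov (1987), van der Vaart (1988, 1996) and Murphy and van der Vaart (2001).

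**2. A general theorem on attainment.** Let $U_1,U_2,\ldots$ be i.i.d. in a standard Borel space. Fix a countable algebra $\{A_1,A_2,\ldots\}$ generating its $\sigma$-field, and put

$$\rho(P,P')=\sum_{j\ge1}2^{-j}|P(A_j)-P'(A_j)|.$$

A *model* is a set $\mathcal M$ of pairs $(P,\theta)$, where $\theta$ lies in a compact convex set $\Theta\subset\mathbb R^d$. The same $P$ may occur with several values of $\theta$. We write $\mathbb P_n$ for the empirical measure, $J$ for the identity matrix, and $\operatorname{var}T=E|T-ET|^2$.

2.1. *Oracles.* Call $(P_0,\theta_0)\in\mathcal M$ *regular*, with efficient influence function $\varphi$, if $E_0\varphi\varphi'$ is nonsingular and there is a linear space $\mathcal S\subset L_2^0(P_0)$ with two properties. Its closure contains the components of $\varphi$. Each $s\in\mathcal S$ is the score, in quadratic mean, of a path $(P_t,\theta_t)$ in $\mathcal M$ with

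$$\theta_t=\theta_0+tE_0(\varphi s)+o(t).$$

Put $v=E_0|\varphi|^2$, the trace of the information bound.

DEFINITION. A regular point $(P_0,\theta_0)$ *has oracles* if for every $\varepsilon>0$ there are $\delta>0$, $m_0$ and statistics $T_m=T_m(U_1,\ldots,U_m)$ such that

$$|E_PT_m-\theta|\le\varepsilon\big(|\theta-\theta_0|+m^{-1/2}\big),\qquad m\operatorname{var}_PT_m\le v+\varepsilon \tag{2.1}$$

whenever $m\ge m_0$, $(P,\theta)\in\mathcal M$ and $\rho(P,P_0)\le\delta$.

The statistics may depend on $(P_0,\theta_0)$ in any way, and they need not be consistent when $\theta\ne\theta_0$.

THEOREM 2.1. *For every model $\mathcal M$ there is a sequence of estimators $\hat\theta_n$ such that, at every regular point that has oracles,*

$$\sqrt n(\hat\theta_n-\theta_0)=\sqrt n\,\mathbb P_n\varphi+o_{P_0}(1). \tag{2.2}$$

The proof uses the following quantitative form of an argument going back to Hájek (1972). For $s\in\mathcal S$, let $(P_{n,s},\theta_{n,s})$ be the point of the corresponding path at $t=n^{-1/2}$.

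LEMMA 2.1. *Let $(P_0,\theta_0)$ be regular, $h_0\in\mathbb R^d$, $j\in\{1,2,\ldots,\infty\}$ and $w<\infty$. Let $T_n$ be statistics, defined along some subsequence, such that*

$$\limsup\sqrt n\,|E_{P_{n,s}}T_n-\theta_{n,s}|\le1/j,\qquad \limsup n\operatorname{var}_{P_{n,s}}T_n\le w$$

*for each $s\in\mathcal S$ with $|E_0(\varphi s)-h_0|_\infty<j$. Then:*

(i) $w\ge(1-2d/j^2)v$.

(ii) *If $j=\infty$ and $w=v$, then $T_n$ satisfies (2.2).*

PROOF. Choose $s\in\mathcal S^d$ with $E_0\varphi s'=J$, and put $G=E_0ss'$. We can take $s$ arbitrarily close to $(E_0\varphi\varphi')^{-1}\varphi$. Then $\operatorname{tr}G^{-1}$ approaches $v$ and $G^{-1}s$ approaches $\varphi$.

Let $S_n=\sqrt n(T_n-\theta_0)$. For $|h-h_0|_\infty<j$, this sequence is bounded in $L_2$ under $P_{n,h's}$. By contiguity it is tight under $P_0$. Pass to a subsequence along which $(S_n,\sqrt n\,\mathbb P_ns)$ converges in law under $P_0$, say to $(S,\Xi)$.

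By Le Cam's third lemma, the limit under $P_{n,h's}$ is obtained by tilting with $\exp(h'\Xi-h'Gh/2)$. Let $e(h)$ be the mean of $S$ under the tilted law. Uniform integrability and Fatou's lemma give $|e(h)-h|\le1/j$ and $\operatorname{var}_hS\le w$. Also $\dot e(h)=\operatorname{Cov}_h(S,\Xi)$ and $\operatorname{Cov}_h\Xi=G$. The Cauchy–Schwarz inequality therefore gives

$$\operatorname{tr}\{\dot e(h)G^{-1}\dot e(h)'\}\le w.$$

The left side is convex in $\dot e$, so the inequality also holds for the average of $\dot e$ over the cube $|h-h_0|_\infty\le j'$, where $j'<j$. Each column of that average is within $1/(jj')$ of the corresponding column of $J$. Letting $j'\uparrow j$ gives $w\ge(1-d/j^2)_+^2\operatorname{tr}G^{-1}$, and (i) follows.

In case (ii), $e(h)=h$ for all $h$. Thus $ES=0$, $ES\Xi'=J$, and

$$E|S-G^{-1}\Xi|^2\le v-\operatorname{tr}G^{-1}.$$

This holds for every subsequential limit. Letting $s$ approach $(E_0\varphi\varphi')^{-1}\varphi$ proves (ii). □

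2.2. *Construction of the estimator.* We minimize worst-case variance subject to a bound on worst-case bias, in the spirit of Donoho (1994). The bound is selected by a comparison rule like that of Lepski (1990).

PROOF OF THEOREM 2.1. We may suppose that there are $2n$ observations. Using the first $n$, we select a statistic and evaluate it on the second $n$. We show that the result satisfies (2.2) relative to the second half. Exchanging the halves and averaging then proves the theorem.

Every selection below depends on a random quantity with countably many values, so all are measurable. A supremum over the empty set is taken to be zero. Fix a regular point $(P_0,\theta_0)$ that has oracles. It is used only in the analysis.

*Step 1: a weak confidence set.* With $N=\lfloor n/2\rfloor$, let

$$\mathcal C=\Big\{(P,\theta)\in\mathcal M:\ \sum_{j\le N}2^{-j}|P(A_j)-\mathbb P_N(A_j)|\le N^{-1/3}\Big\}.$$

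The event $\mathcal E=\{\rho(\mathbb P_N,P_0)\le N^{-1/3}/2\}$ has probability tending to one. On $\mathcal E$, the set $\mathcal C$ contains all pairs with $\rho(P,P_0)\le N^{-1/3}/2$, and only pairs with $\rho(P,P_0)\le2N^{-1/3}$. In particular it contains $(P_0,\theta_0)$ and, for each fixed $s$ and large $n$, the pair $(P_{n,s},\theta_{n,s})$.

*Step 2: root-$n$ consistency.* From the rest of the first half take disjoint blocks of sizes $2^k$, $0\le k\le k_n$, with $2^{k_n}>n/8$. Fix a countable dense set $\Theta_*\subset\Theta$ and a point $\vartheta_{-1}\in\Theta_*$. Given $\vartheta_{k-1}$, choose a $\Theta_*$-valued statistic $T$ of $2^k$ observations that minimizes

$$\sup_{(P,\theta)\in\mathcal C}\Big\{E_P|T-\theta|-\tfrac14|\theta-\vartheta_{k-1}|\Big\} \tag{2.3}$$

to within $2^{-k/2}$. Let $\vartheta_k$ be its value on block $k$.

Take the oracle for $\varepsilon=1/4$, project it onto $\Theta$, and round it to a point of $\Theta_*$ within $2^{-k/2}$. On $\mathcal E$, for large $n$ and $2^k\ge m_0$, its risk at any $(P,\theta)\in\mathcal C$ is at most $|\theta-\theta_0|/4+C2^{-k/2}$. Its value of (2.3) is thus at most $|\vartheta_{k-1}-\theta_0|/4+C2^{-k/2}$. Since $(P_0,\theta_0)\in\mathcal C$, the selected statistic satisfies

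$$E_0\big(|\vartheta_k-\theta_0|\ \big|\ \text{earlier data}\big)\le\tfrac12|\vartheta_{k-1}-\theta_0|+(C+1)2^{-k/2}.$$

Now $\Theta$ is bounded and $1/2<2^{-1/2}$. Iteration shows that $\tilde\theta=\vartheta_{k_n}$ satisfies $\tilde\theta-\theta_0=O_{P_0}(n^{-1/2})$.

*Step 3: constrained variances.* For $j\ge1$ let

$$\mathcal C_j=\{(P,\theta)\in\mathcal C:|\theta-\tilde\theta|_\infty\le j/\sqrt n\},$$

$$v_j=\inf\Big\{\sup_{\mathcal C_j}n\operatorname{var}_PT:\ \sup_{\mathcal C_j}\sqrt n\,|E_PT-\theta|\le1/j\Big\}, \tag{2.4}$$

where $T$ ranges over statistics of $n$ observations. We claim that for each fixed $j$,

$$(1-2d/j^2)v-o_{P_0}(1)\le v_j\le v+o_{P_0}(1). \tag{2.5}$$

It suffices to work on $\mathcal E\cap\{\sqrt n|\tilde\theta-\theta_0|\le B\}$ with $B$ fixed. There an oracle is feasible in (2.4) for large $n$ as soon as $\varepsilon(B+j\sqrt d+1)\le1/j$. This gives the upper bound.

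If the lower bound failed, we could choose outcomes in these events, along a subsequence, for which $v_j<w<(1-2d/j^2)v$ and $\sqrt n(\tilde\theta-\theta_0)$ converges to some $h_0$. The corresponding statistics would contradict Lemma 2.1(i).

*Step 4: choice of $j$.* Let $\hat\jmath$ be the largest $j\le n$ such that $v_j<\infty$ and

$$(1-3d/i^2)v_j\le v_i\qquad\text{for all }i\le j. \tag{2.6}$$

Select a feasible statistic that attains $v_{\hat\jmath}$ to within $1/n$. If no $j$ qualifies, use $\tilde\theta$.

Since $v>0$, (2.5) shows that each fixed $j$ qualifies with probability tending to one. Hence $\hat\jmath\to\infty$ in probability. Taking $i$ large and fixed in (2.6) gives $v_{\hat\jmath}\le v+o_{P_0}(1)$. So there are numbers $\eta_n\to0$ such that, with probability tending to one, $\mathcal E$ occurs and

$$\hat\jmath\ge1/\eta_n,\qquad v_{\hat\jmath}\le v+\eta_n,\qquad \sqrt n|\tilde\theta-\theta_0|_\infty\le\hat\jmath/2.$$

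Along any sequence of such outcomes, the selected statistics satisfy the hypotheses of Lemma 2.1(ii). Thus (2.2) holds conditionally on the first half, and hence unconditionally. □

Before turning to survival data, we record a consequence for mixtures.

COROLLARY 2.1. *Consider the densities $\int p_\theta(u|z)g(z)\,d\mu(z)$, where $\mu$ is a probability measure on a standard Borel space and $g$ is any density with values in $[L^{-1},L]$. Suppose $p_\theta$ is twice continuously differentiable in $\theta$, with*

$$\int\sup_\theta(p_\theta+|\dot p_\theta|+|\ddot p_\theta|)(u|z)\,d\mu(z)\le C\inf_\theta\int p_\theta(u|z)\,d\mu(z).$$

*Then one estimator is efficient at every identified $(\theta_0,g_0)$ with nonsingular efficient information, provided that $\theta_0$ is interior to $\Theta$ and $g_0$ obeys the bounds with some $L'<L$.*

PROOF. Such a point is regular. Take $T_m=\theta_0+\mathbb P_m\varphi$. Orthogonality to the scores for $g$ gives $\int\varphi(u)p_{\theta_0}(u|z)\,du=0$ for almost all $z$, where $du$ is the dominating measure. Hence

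$$E_{\theta,g}\varphi=\Big\{\iint\varphi\,\dot p_{\theta_0}'\,g\,du\,d\mu\Big\}(\theta-\theta_0)+O(|\theta-\theta_0|^2).$$

If $\rho(P,P_0)\to0$, compactness and identification give $\theta\to\theta_0$ and $g\to g_0$ in the weak-star topology. The matrix in braces then tends to $J$, and $E_{\theta,g}|\varphi|^2\to v$. So (2.1) holds. □

The corollary applies, for example, to logistic regression with bounded covariates and additive error of any known density. The Cox model needs more work, because its baseline hazard is infinite-dimensional and does not enter linearly.

**3. The Cox model under a known observation mechanism.** Let $Z$ take values in a standard Borel space carrying a known probability measure $\mu$. The regression vector is $X=x(Z)\in\mathbb R^d$, where $x$ is known and bounded. Thus $Z$ can include surrogates that do not enter the regression.

Given $Z$, the failure time $T$ has hazard $\lambda(t)e^{\theta'X}$ and is independent of the censoring time $C\in[0,1]$. The complete data are $U^0=(Y,\Delta,Z)$, with $Y=T\wedge C$ and $\Delta=1(T\le C)$. We observe

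$$U=(Y,\Delta,W),\qquad W\mid U^0\sim K(\cdot\mid Y,\Delta,Z),$$

where $K$ is a known Markov kernel into a standard Borel space.

Let $\nu$ be Lebesgue measure on $[0,1)$ plus a unit mass at the end of the study, $t=1$. Let $g$ be the density of $(C,Z)$ with respect to $\nu\times\mu$. For a known constant $L$, the model consists of all $(\theta,\lambda,g)$ with

$$\theta\in\Theta,\qquad L^{-1}\le\lambda\le L,\qquad |\lambda(s)-\lambda(t)|\le L|s-t|,\qquad L^{-1}\le g\le L. \tag{3.1}$$

A parameter is *interior* if $\theta$ is interior to $\Theta$ and the bounds hold with some $L'<L$. The density $g$ is only assumed measurable.

Write $\Lambda(t)=\int_0^t\lambda$ and

$$r_t(z)=\exp\{-e^{\theta'x}\Lambda(t)\}\int_{[t,1]}g(c,z)\,d\nu(c),\qquad \langle\psi,r_t\rangle=\int\psi r_t\,d\mu.$$

Thus $\langle\psi,r_t\rangle=E[\psi(Z)1(Y\ge t)]$, and the failures have subdensity $\lambda(t)e^{\theta'x}r_t(z)$. Uniformly over the model, $r$ is bounded above and below and is Lipschitz in $t$.

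All complete-data laws in the model have bounded likelihood ratios, and so do all observed-data laws. The space $L_2$ of square-integrable functions of $U$ is therefore the same throughout the model. So is the operator

$$\mathbf Kb(y,\delta,z)=E[b(U)\mid U^0=(y,\delta,z)],$$

which is the adjoint of the score operator.

3.1. *Conditions and main result.* We use two conditions on the records of failures.

**(A1)** For each $b\in L_2$ there is $b^\sharp\in L_2$ with $\mathbf Kb^\sharp(t,1,z)=\mathbf Kb(t,0,z)$ for almost all $(t,z)$, $t<1$.

**(A2)** At the value $\theta$ in question, there are a function $0\le a(z)\le1$ with $\int a\,d\mu>0$, and $\alpha,\xi\in L_2$, such that

$$\mathbf K\alpha(y,\delta,z)=a(z),\qquad \mathbf K\xi(t,1,z)=a(z)e^{-\theta'x},\qquad \sup\mathbf K|\xi|^3<\infty.$$

Condition (A1) says that whatever has an unbiased estimate from a censored subject also has one from a subject who fails at the same time. Condition (A2) will let us estimate the baseline hazard when $\theta$ is known. Here are three settings in which both hold.

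* The $Z$ of a failure is revealed with known probability $\pi\ge\sigma$, and the mechanism for nonfailures is arbitrary. If $R$ indicates that $Z$ is revealed, take $b^\sharp=\Delta R\,\mathbf Kb(Y,0,Z)/\pi$, $a=\alpha=1$ and $\xi=\Delta Re^{-\theta'X}/\pi$.
* $Z$ is reported exactly when it falls in a fixed set of positive measure, as with a detection limit. Take $b^\sharp=b(Y,0,W)$, let $a=\alpha$ be the indicator of that set, and put $\xi=ae^{-\theta'X}$.
* $X$ is observed with additive error; see Section 4.1.

Let $l_\theta^*$ be the efficient score and $I_\theta^*=El_\theta^*l_\theta^{*\prime}$. A quantity is *identified* at $P_0$ if it has the same value at all parameters in (3.1) whose observed-data law is $P_0$.

THEOREM 3.1. *Assume (A1). There are estimators $\hat\theta_n$ and a Lebesgue null set $\mathcal N\subset\Theta$, depending only on the model, with the following property. Let $(\theta_0,\lambda_0,g_0)$ be an interior parameter at which (A2) holds, $\theta$ is identified and $I_\theta^*$ is nonsingular. Suppose that the law of $U^0$ is identified there, or that $\theta_0\notin\mathcal N$. Then*

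$$\sqrt n(\hat\theta_n-\theta_0)=\frac1{\sqrt n}\sum_{i=1}^nI_\theta^{*-1}l_\theta^*(U_i)+o_{P_0}(1).$$

Identification of $\theta$ is necessary for consistent estimation. Nonsingularity is necessary for the existence of a regular estimator (van der Vaart, 1991).

3.2. *The information bound.* Let $M(t)=\Delta1(Y\le t)-e^{\theta'X}\Lambda(Y\wedge t)$ and, following NEW, put $\mathbf Du=\int u(t,Z)\,dM(t)$. We have the martingale identity $E[\mathbf Du\,\mathbf D\tilde u]=E[\Delta u\tilde u]$.

At an interior parameter we may perturb $\theta$ in any direction. We may also replace $\lambda$ by $\lambda(1+tk_1)$ with $k_1$ Lipschitz, and $g$ by $g(1+tk_2)$ with $k_2$ bounded and of mean zero. These paths are differentiable in quadratic mean. Their complete-data scores are

$$\mathbf DX,\qquad \mathbf Dk_1,\qquad E[k_2(C,Z)\mid U^0],$$

and the observed scores are the conditional expectations of these given $U$. Let $\dot{\mathcal P}_\eta^\perp$ be the space of mean-zero functions in $L_2$ orthogonal to all nuisance scores.

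For $\vartheta\in\Theta$ define

$$\mathcal V_\vartheta=\Big\{(\beta,\gamma)\in L_2\times L_2:\ \mathbf K\gamma(y,\delta,z)=e^{\vartheta'x}\int_0^y\mathbf K\beta(t,1,z)\,dt\ \text{ a.e.}\Big\}. \tag{3.2}$$

This closed subspace involves neither $\lambda$ nor $g$.

PROPOSITION 3.1. *At an interior parameter the following hold.*

(i) *For any kernel, $b\in\dot{\mathcal P}_\eta^\perp$ if and only if $\mathbf Kb=\mathbf Du$ for a square-integrable $u$ with $E[u\mid Y,\Delta=1]=0$. For $c\in\mathbb R^d$,*

$$c'I_\theta^*c=\max_{b\in\dot{\mathcal P}_\eta^\perp}\big\{2E[\Delta\,u\,c'X]-Eb^2\big\}, \tag{3.3}$$

*and the unique maximizer is $c'l_\theta^*$.*

(ii) *Under (A1),*

$$\dot{\mathcal P}_\eta^\perp=\Big\{\frac{\Delta\beta}{\lambda(Y)}-\gamma:\ (\beta,\gamma)\in\mathcal V_\theta,\ E[\beta\mid Y,\Delta=1]=0\Big\}, \tag{3.4}$$

*and the corresponding $u$ is $\mathbf K\beta(t,1,z)/\lambda(t)$.*

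PROOF. (i) We first verify NEW's description of the complete-data orthocomplement (their Proposition 3.2) in the presence of the atom at $t=1$.

A square-integrable $\zeta(U^0)$ has mean zero and is orthogonal to the scores for $g$ exactly when $E[\zeta\mid C,Z]=0$. Every $\mathbf Du$ has this property. Conversely, given such a $\zeta$, put $u(t,z)=\zeta(t,1,z)-\zeta(t,0,z)$. Then $\zeta-\mathbf Du$ is a function $\psi(Y,Z)$, and for $\nu\times\mu$-almost all $(c,z)$,

$$\int_0^c\psi(t,z)\,P(T\in dt\mid z)+\psi(c,z)P(T>c\mid z)=0.$$

Gronwall's inequality gives $\psi=0$ for $c<1$, and the equation then gives $\psi(1,\cdot)=0$. So $\zeta=\mathbf Du$. Orthogonality to the scores for $\lambda$ means that $E[\Delta uk_1(Y)]=0$ for all $k_1$, that is, $E[u\mid Y,\Delta=1]=0$.

For any complete-data score $s$ we have $E[b\,E(s\mid U)]=E[s\,\mathbf Kb]$. This proves the characterization. It also shows that the inner product of $b$ with the score for $\theta$ is $E[\Delta uX]$. Formula (3.3) is then the variational description of an orthogonal projection.

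(ii) By (3.2), a function on the right of (3.4) satisfies $\mathbf Kb=\mathbf Du$ with the stated $u$. Conversely, let $b\in\dot{\mathcal P}_\eta^\perp$. Write $\mathbf Kb=\Delta u-\Phi$, where $\Phi(y,z)=e^{\theta'x}\int_0^yu\,d\Lambda$. Put

$$\gamma=-(1-\Delta)b-\Delta b^\sharp,\qquad \beta=\Delta\lambda(Y)(b-b^\sharp).$$

Then $\mathbf K\gamma=\Phi$, $\mathbf K\beta(t,1,z)=\lambda(t)u(t,z)$ and $b=\Delta\beta/\lambda(Y)-\gamma$. □

3.3. *Proof of the main result.* The next lemma is needed only when the complete-data law is not identified.

LEMMA 3.1. *There is a null set $\mathcal N$ with the following property. Suppose $\theta_0\notin\mathcal N$, and that $(\theta_0,\lambda,g_0)$ and $(\theta_0,\lambda,g_1)$ give the same law of $U$. Let $r^0$ and $r^1$ be their at-risk densities. Then for all $(\beta,\gamma)\in\mathcal V_{\theta_0}$,*

$$\int_0^1\big\langle\mathbf K\beta(t,1,\cdot)\,e^{\theta_0'x}x,\ r_t^1-r_t^0\big\rangle\,dt=0. \tag{3.5}$$

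PROOF. The space $\mathcal V_\vartheta$ is the null space of a bounded operator $\mathbf T_\vartheta$ that is norm continuous in $\vartheta$. Fix a Hilbert norm on $L_2\times L_2$. The projection $\mathbf\Pi_\vartheta$ onto $\mathcal V_\vartheta$ is the strong limit of $(\mathbf I+k\mathbf T_\vartheta^*\mathbf T_\vartheta)^{-1}$ as $k\to\infty$, so it is strongly measurable in $\vartheta$.

By separability and Lusin's theorem, almost all of $\Theta$ is covered by countably many compact sets on each of which $\mathbf\Pi_\vartheta$ is strongly continuous. Consider the points of one such set that are isolated in it along a given coordinate direction. They form a Borel set that meets each line in that direction in a countable set, and so they form a null set. Let $\mathcal N$ consist of all these points, over all the compact sets and directions, together with the uncovered points.

For $(\tilde\beta,\tilde\gamma)\in\mathcal V_\vartheta$ and $i=0,1$, (3.2) gives

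$$E\Big[\frac{\Delta\tilde\beta}{\lambda(Y)}-\tilde\gamma\Big]=\int_0^1\big\langle\mathbf K\tilde\beta(t,1,\cdot)(e^{\theta_0'x}-e^{\vartheta'x}),\ r_t^i\big\rangle\,dt.$$

The left side does not depend on $i$. Since $\theta_0\notin\mathcal N$, we can let $\vartheta\to\theta_0$ along any coordinate direction in such a way that $(\tilde\beta,\tilde\gamma)=\mathbf\Pi_\vartheta(\beta,\gamma)$ converges to $(\beta,\gamma)$. Subtract the two identities and divide by $|\vartheta-\theta_0|$. The limit is the corresponding coordinate of (3.5). □

PROOF OF THEOREM 3.1. The point is regular, with $\varphi=I_\theta^{*-1}l_\theta^*$. By Theorem 2.1 it suffices to construct oracles. Constants below may depend on the true parameter, but are uniform over the other parameters $(\theta,\lambda,g)$ in (3.1).

*Step 1: eliminating the nuisance parameters.* By Proposition 3.1, applied to each component,

$$\varphi=\Delta\beta\,\kappa_0(Y)-\gamma,\qquad \kappa_0=1/\lambda_0,$$

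with the components of $(\beta,\gamma)$ in $\mathcal V_{\theta_0}$. Put $B_t(z)=\mathbf K\beta(t,1,z)$, and take $a,\alpha,\xi$ from (A2) at $\theta_0$. For any parameter in the model, define three functions of time by

$$y(t)=E[\alpha1(Y\ge t)],\qquad f(t)\,dt=E[\Delta\xi;\,Y\in dt],\qquad F(t)\,dt=E[\Delta\beta;\,Y\in dt].$$

They depend only on the law of $U$. In terms of the parameter,

$$y(t)=\langle a,r_t\rangle,\qquad f(t)=\lambda(t)\langle ae^{(\theta-\theta_0)'x},r_t\rangle,\qquad F(t)=\lambda(t)\langle B_te^{\theta'x},r_t\rangle. \tag{3.6}$$

So $y$ and $f$ are uniformly Lipschitz and bounded above and below, and $|F(t)|\le C\|B_t\|_{L_2(\mu)}$.

Put $\kappa=y/f$ and $\Psi=\int_0^1F\kappa\,dt-E\gamma$. By (3.2) and (3.6),

$$\Psi=\int_0^1\Big\{\frac{\langle B_te^{\theta'x},r_t\rangle\,\langle a,r_t\rangle}{\langle ae^{(\theta-\theta_0)'x},r_t\rangle}-\langle B_te^{\theta_0'x},r_t\rangle\Big\}\,dt.$$

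Thus $\Psi=0$ whenever $\theta=\theta_0$, whatever $\lambda$ and $g$ may be. Expanding the exponentials, with $r$ held fixed, gives

$$\Psi=H(r)(\theta-\theta_0)+O(|\theta-\theta_0|^2), \tag{3.7}$$

where

$$H(r)=\int_0^1\Big\{\langle B_te^{\theta_0'x}x',r_t\rangle-\langle B_te^{\theta_0'x},r_t\rangle\frac{\langle ax',r_t\rangle}{\langle a,r_t\rangle}\Big\}\,dt.$$

At the true parameter, $F=0$ and $\kappa=\kappa_0$. The second term of $H$ vanishes there. The first is the inner product of $\varphi$ with the score for $\theta$, so $H(r^0)=J$.

*Step 2: continuity.* We show that, as $\rho(P,P_0)\to0$ within the model,

$$\theta\to\theta_0,\qquad \|\kappa-\kappa_0\|_\infty\to0,\qquad \|F\|_2\to0,\qquad H(r)\to J. \tag{3.8}$$

The set (3.1) is sequentially compact when $\lambda$ has the uniform topology and $g$ the weak-star topology. It therefore suffices to consider a sequence converging to some $(\theta_1,\lambda_1,g_1)$. The complete-data densities converge weak-star, so the limit has observed law $P_0$. Identification gives $\theta_1=\theta_0$.

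For each $t$, the function $r_t$ converges weak-star to $r_t^1$. By (3.6) and equicontinuity, $y$ and $f$ converge uniformly to their values at the limit parameter. By dominated convergence, $F$ converges in $L_2$ and $H(r)\to H(r^1)$.

Since $y$, $f$ and $F$ depend only on the observed law, the limiting $\kappa$ is $\kappa_0$ and the limiting $F$ is zero. Formula (3.6) then gives $\lambda_1=\lambda_0$, and shows that the second term of $H(r^1)$ vanishes. If the law of $U^0$ is identified, then $r^1=r^0$. Otherwise $\theta_0\notin\mathcal N$, and Lemma 3.1 applies. In both cases $H(r^1)=J$, which proves (3.8).

*Step 3: estimating $\kappa$.* From $m$ observations take four disjoint blocks of size $m'=\lfloor m/4\rfloor$. Partition $[0,1]$ into bins of width $h=1/\lceil m^{3/5}\rceil$. For $i=1,2$, let $\hat f_i(t)$ be the sum of $\Delta\xi/(m'h)$ over the subjects in block $i$ whose $Y$ lies in the bin of $t$. Its mean $f_h(t)$ is within $Ch$ of $f(t)$. By (A2) and Rosenthal's inequality,

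$$E|\hat f_i(t)-f_h(t)|^3\le C(mh)^{-3/2}\le Cm^{-3/5}.$$

Choose a bounded function $\chi$ with three bounded derivatives such that $\chi(s)=1/s$ on an interval containing all possible values of $f$. Form the half-sample jackknife of Quenouille (1949),

$$\hat w=2\chi\Big(\frac{\hat f_1+\hat f_2}2\Big)-\frac{\chi(\hat f_1)+\chi(\hat f_2)}2.$$

In a Taylor expansion about $f_h$, the linear terms have mean zero and the means of the quadratic terms cancel. Hence $E\hat w=1/f+O(m^{-3/5})$ uniformly in $t$.

Let $\hat y(t)$ be the average of $\alpha1(Y\ge t)$ over block 3, and put $\hat\kappa=\hat y\hat w$. By independence of the blocks, uniformly over the model,

$$\sup_t|E\hat\kappa(t)-\kappa(t)|\le Cm^{-3/5},\qquad \sup_tE\{\hat\kappa(t)-\kappa(t)\}^2\to0. \tag{3.9}$$

We also have

$$\operatorname{var}\int F\hat\kappa\,dt\le C\|F\|_2^2/m. \tag{3.10}$$

To see this, condition first on $\hat w$. The integral is then an average of copies of $\alpha\int_0^YF\hat w\,dt$. Since $\hat w$ is bounded, the conditional variance obeys the bound.

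The conditional mean is $\int Fy\hat w\,dt$. Let $\bar F(t)$ be the average of $|F|$ over the bin of $t$. Replacing one observation in block 1 or 2 changes the conditional mean by at most $C/m$ times the sum of the old and new values of $\Delta|\xi|\bar F(Y)$. This last variable has second moment at most $C\|F\|_2^2$. The Efron–Stein inequality completes the proof of (3.10).

*Step 4: the oracle.* Let $R_m$ be the average of $\Delta\beta\{\hat\kappa(Y)-\kappa_0(Y)\}$ over block 4. Separate blocks and undersmoothing play the same role here as in Newey and Robins (2018). Define

$$T_m=\theta_0+\mathbb P_m\varphi+R_m.$$

Since $E\varphi=\int F\kappa_0\,dt-E\gamma$, (3.9) gives $ET_m=\theta_0+\Psi+O(m^{-3/5})$. By (3.7),

$$|ET_m-\theta|\le\big\{\|H(r)-J\|+C|\theta-\theta_0|\big\}|\theta-\theta_0|+Cm^{-3/5}.$$

With (3.8), this gives the first inequality in (2.1).

Conditioning on $\hat\kappa$ and using (3.9) and (3.10), we obtain

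$$m\operatorname{var}R_m\le C\big\{\|\kappa-\kappa_0\|_\infty^2+\|F\|_2^2\big\}+o(1),$$

where $o(1)\to0$ as $m\to\infty$, uniformly over the model. Also $E|\varphi|^2\to v$ as $\rho(P,P_0)\to0$, because the ratios $dP/dP_0$ are uniformly bounded and converge weak-star to one. The triangle inequality for standard deviations and (3.8) now give the second inequality in (2.1). □

**4. Examples.** Throughout this section the parameter is interior, and the law of $X$ under $\mu$ is not carried by a hyperplane. Write $\bar x(t)=E[X\mid Y\ge t]$ and $c^{\otimes2}=cc'$.

4.1. *Additive measurement error.* Let $Z=X$ and $W=X+\epsilon$. The error $\epsilon$ is independent of $U^0$ and has a known law. It need not have a density, and some of its components may be zero. Put $\omega(s)=Ee^{s'\epsilon}$.

COROLLARY 4.1. *One estimator attains the information bound at every interior parameter for which $\omega$ is finite near $0$ and near $-3\theta$. For normal or bounded errors, it does so at every interior parameter.*

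PROOF. Condition (A1) holds with $b^\sharp=b(Y,0,W)$. Condition (A2) holds with $a=\alpha=1$ and $\xi=e^{-\theta'W}/\omega(-\theta)$.

For any Borel set $A$, the observed law determines the Fourier transform of $P(X\in\cdot\,,(Y,\Delta)\in A)$ near the origin. Since $X$ is bounded, this transform is entire. So the law of $U^0$ is identified, and hence so is $\theta$.

Let $\xi_1=-\partial\xi/\partial\theta$. This is square integrable, and $\mathbf K\xi_1=xe^{-\theta'x}$. The function

$$b=\Delta\{\xi_1-\bar x(Y)\xi\}-\int_0^Y\{W-E\epsilon-\bar x(t)\}\,d\Lambda(t)$$

satisfies $\mathbf Kb=\mathbf Du$ with $u=\{x-\bar x(t)\}e^{-\theta'x}$, and $E[u\mid Y,\Delta=1]=0$. Its components thus lie in $\dot{\mathcal P}_\eta^\perp$, and

$$E[b\,l_\theta^{*\prime}]=\int_0^1E\big[1(Y\ge t)\{X-\bar x(t)\}^{\otimes2}\big]\,d\Lambda(t).$$

This matrix is nonsingular, so $I_\theta^*$ is nonsingular. Apply Theorem 3.1. □

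The corrected partial likelihood score of Nakamura (1992) does not attain this bound in general. Take nondegenerate normal errors, let the support of $\mu$ contain an open set, and let $\theta=0$. By completeness of the normal location family, $\mathbf K$ is injective.

For $b\in\dot{\mathcal P}_\eta^\perp$, put $k(t,w)=b(t,1,w)-b(t,0,w)$. Then $b$ and $\int k(t,W)\,dM(t)$ have the same image under $\mathbf K$, so they are equal. Maximizing (3.3) over $k$ gives

$$l_\theta^*=\int\{E[X\mid W,Y\ge t]-\bar x(t)\}\,dM(t).$$

At $\theta=0$ the corrected score has integrand $W-\bar x(t)$. That integrand is unbounded and the efficient one is bounded, so no nonsingular matrix carries one into the other.

4.2. *Two-phase designs with zero sampling probabilities.* Let $V$, a function of $Z$, be recorded for everyone. Let $Z$ be recorded for every failure, and for a nonfailure with known probability $\pi(Y,V)\in[0,1]$.

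Conditions (A1) and (A2) hold for every such design. Given $\theta$, (3.6) determines $\lambda$, and the failure subdensity then determines $r$ and hence the law of $U^0$. So the bound is attained wherever $\theta$ is identified and $I_\theta^*$ is nonsingular, with no exceptional set.

Define

$$\bar x_t(V)=E[X\mid Y\ge t,V],\qquad s_t(V)=E[e^{-\theta'X}\mid Y\ge t,V],$$

$$\tilde x_t=\frac{E[1(Y\ge t)\bar x_t(V)/s_t(V)]}{E[1(Y\ge t)/s_t(V)]},$$

$$I_0=\int_0^1E\Big[1(Y\ge t)\frac{\{\bar x_t(V)-\tilde x_t\}^{\otimes2}}{s_t(V)}\Big]\,d\Lambda(t). \tag{4.1}$$

PROPOSITION 4.1. *For every $\pi$ we have $I_\theta^*\ge I_0$. Equality holds if, for almost every $v$, the function $1/\pi(\cdot,v)$ is integrable on no subinterval of $(0,1)$. In particular, equality holds if no controls are sampled, or if controls are sampled only among subjects with $Y=1$.*

PROOF. Take $u=k(t,V)e^{-\theta'X}$. Such weights are familiar from multiplicative mean models (Mullahy, 1997). Then

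$$\mathbf Du=\Delta k(Y,V)e^{-\theta'X}-\int_0^Yk(t,V)\,d\Lambda(t)$$

is a function of the observed data. It lies in $\dot{\mathcal P}_\eta^\perp$ exactly when $E[1(Y\ge t)k(t,V)]=0$ for almost all $t$. For this choice the objective in (3.3) is

$$\int_0^1E\big[1(Y\ge t)\{2k\,c'\bar x_t(V)-k^2s_t(V)\}\big]\,d\Lambda(t).$$

The constrained maximum is $c'I_0c$, attained at $k=c'\{\bar x_t(V)-\tilde x_t\}/s_t(V)$. This proves the inequality.

Now take any $b\in\dot{\mathcal P}_\eta^\perp$, and write $\mathbf Kb=\Delta u-\Phi$ as in Proposition 3.1. For a nonfailure, $b$ equals some $b_1(t,z)$ if the subject is sampled and some $b_0(t,v)$ otherwise. Thus $-\Phi=\pi b_1+(1-\pi)b_0$. The function $e(t,v)=\operatorname{Var}_\mu\{\Phi(t,Z)\mid V=v\}$ therefore satisfies $e\le\pi^2E_\mu[b_1^2\mid V=v]$. With the convention $0/0=0$,

$$E_\mu\int_0^1\frac{e(t,V)}{\pi(t,V)}\,dt\le CEb^2<\infty.$$

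For almost every $v$, the function $e(\cdot,v)$ is continuous, because $\Phi$ is the time integral of a square-integrable function. If it were positive anywhere, $1/\pi(\cdot,v)$ would be integrable on an interval. Under the stated condition it therefore vanishes.

So $\Phi$ depends only on $(t,v)$, and so does its time derivative $ue^{\theta'x}\lambda$. Thus $u$ has the form considered in the first part. Since $Eb^2\ge E(\mathbf Kb)^2$, (3.3) gives $I_\theta^*\le I_0$. □

The proposition has two consequences for design.

First, controls are not necessary when $V$ predicts $X$. Let $X$ be binary and not independent of $V$. Then $I_0>0$. To check identification, suppose that $\vartheta$ gives the same observed law as $\theta$. Computing $E[\Delta e^{-\vartheta X};\,Y\in dt\mid V]$ under both parameters and letting $t\downarrow0$ shows that $E[e^{(\theta-\vartheta)X}\mid V]$ is constant. This forces $\vartheta=\theta$.

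When $\theta=0$ and censoring is independent of $Z$, the ratio of $I_0$ to the full-cohort information is $\operatorname{Var}E[X\mid V]/\operatorname{Var}X$. For prevalence $1/2$ and a surrogate with sensitivity and specificity $0.9$, this is $64\%$, with no controls measured.

Second, controls chosen only at the end of follow-up add no information. Suppose there is no surrogate and that survivors are sampled with positive probability. The survivors determine $r_1$. The failures determine $\lambda(1)e^{\theta'x}r_1$, by continuity in $t$. So $\theta$ is identified. Nevertheless $I_\theta^*=I_0=0$, and no regular estimator exists, even if every survivor is measured. This is a consequence of allowing dropout to depend on the missing covariate.

**5. Conclusions and further problems.** Positivity is not needed for efficient estimation in the Cox model. Under the conditions of Theorem 3.1, the unknown censoring law affects the size of the bound, and can make it infinite, but the difficulty of estimating that law does not prevent attainment of a finite bound. Theorem 2.1 uses no feature of survival data. It is available whenever the nuisance parameters can be eliminated, to sufficient accuracy, at the true value of the parameter of interest.

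*Further problems.*

1. *Computation.* The proof of Theorem 2.1 remains valid if the searches in (2.3) and (2.4) are confined to classes containing the oracles, rounded as in Step 2 for (2.3). A practical algorithm based on this observation remains to be found.

2. *Uniformity and weaker assumptions.* Efficiency has been proved at each fixed law, and hence along its local alternatives. We have not proved uniformity over (3.1). We also do not know how far (A1), (A2) and the bounds on $g$ can be weakened. Those bounds require, in particular, that the support of the covariates be known.

3. *Unknown mechanisms.* Error distributions are often estimated from replicates. The spaces $\mathcal V_\theta$ then depend on a further nuisance parameter.

4. *Rates at zero information.* In the last design of Section 4.2, $\theta$ is identified but has no regular estimator. We have not determined the optimal rate.
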